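# On the Capacity of MIMO Gaussian Channels With Bounded Inputs and an Arbitrary Channel Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deterministic multiple-input multiple-output (MIMO) Gaussian channel is considered under a peak constraint on the norm of the input and an average power constraint. Its capacity is determined in closed form to within an absolute additive constant, which does not depend on the number of antennas, the channel matrix, or the two power levels. The formula is the water-filling capacity minus an explicit penalty. When the average power constraint is relaxed and the array is large, the capacity is determined up to a vanishing additive error. At fixed signal-to-noise ratio (SNR), the penalty converges to an explicit functional of the singular value distribution, and it is attained by an explicit input of nearly constant amplitude. When the SNR grows in proportion to the number of antennas, the penalty is expressed through the capacity of the scalar optical intensity channel.

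## I. Introduction

Smith [1] proved that the capacity of the scalar Gaussian channel under peak and average power constraints is achieved by a finitely supported input. Shamai and Bar-David [2] treated the quadrature channel. Rassouli and Clerckx [3] extended the analysis to any dimension for the identity channel matrix, motivated by the single-RF-chain transmitter of [4], which bounds the norm of the input vector. In that case the optimal input lies on finitely many spheres. Capacity bounds for the identity matrix are given in [5], and the range in which one sphere is optimal is found in [6].

For a general channel matrix, the noise and the constraint have different symmetries, and the problem does not reduce to the amplitude. Several bounds are proposed in [3], and their quality depends on the condition number. The bounds in [7] for an invertible $n\times n$ matrix are within $n$ times the logarithm of a packing efficiency. The sphere packing bound of [8] becomes tight as the SNR tends to infinity for a fixed matrix. In the language of universal coding, the peak-limited capacity is the minimax redundancy of an ellipsoid, which is determined in [9] up to a constant factor. Exact results are available for $2\times2$ channels at small peak power [10]. To our knowledge, no earlier result gives the capacity for general matrices with an additive error that stays bounded as the dimension grows. The contributions of this paper are as follows.

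- For every channel matrix and every pair of peak and average powers, the capacity is determined to within an absolute constant (Theorem 1). The formula shows that modes which receive no power from water-filling can raise the capacity by an unbounded amount.
- For large arrays under the peak constraint, the capacity is determined to within $o(1)$ nats in total, not per antenna (Theorem 2). This covers every limiting singular value distribution at fixed SNR, apart from at most countably many SNR values.
- An explicit asymptotically optimal input is given. In the same regime, the mean energy of every optimal input is shown to differ from the peak by a vanishing fraction of the water level.

The starting point is classical. Restricting a Gaussian input to a ball or a shell goes back to Shannon [12] and, for ellipsoids, to Pinsker [13], and it gives the capacity to first order. For the identity matrix at fixed SNR, it is also known that a uniform input on a sphere produces an output whose density relative to the Gaussian one is bounded [14]. The new elements here are a converse that accounts for all the ways in which energy fluctuations can be hidden from the receiver, and inputs that match this converse.

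The system model and preliminaries are in Section II and the main results are in Section III. Section IV gives examples and Section V concludes. The detailed proofs are in the appendices.

## II. System Model and Preliminaries

The channel is
$$\mathbf Y'=\mathbf H\mathbf X'+\mathbf W,\qquad \mathbf W\sim N(\mathbf 0,\mathbf I),\tag{1}$$
where $\mathbf H\in\mathbb R^{n_r\times n_t}$ is known at both ends and has nonzero singular values $\lambda_1\ge\dots\ge\lambda_n$. Complex channels are included by separating real and imaginary parts. The capacity, in nats, is
$$C(u_p,u_a)=\sup_{\|\mathbf X'\|^2\le u_p,\ E\|\mathbf X'\|^2\le u_a}I(\mathbf X';\mathbf Y').\tag{2}$$
Without loss of generality $0<u_a\le u_p$. The average constraint is relaxed when $u_a=u_p$.

The water level $\nu$ is defined by
$$\sum_{i=1}^n(\nu-\lambda_i^{-2})_+=u_a.\tag{3}$$
After a singular value decomposition and a scaling by $\sqrt\nu$, the channel becomes
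$$Y_i=X_i+N_i,\qquad N_i\sim N(0,z_i),\qquad z_i=\frac1{\nu\lambda_i^2},\qquad i\le n.\tag{4}$$
The $k$ modes with $z_i<1$ are called *active*. Put
$$p_i=(1-z_i)_+,\qquad u=\frac{u_a}\nu=\sum_ip_i,\qquad b=\frac{u_p-u_a}\nu,\qquad C_G=\frac12\sum_{i\le k}\ln\frac1{z_i}.\tag{5}$$
The constraints are now $\|\mathbf X\|^2\le u+b$ and $E\|\mathbf X\|^2\le u$, and $C_G$ is the capacity without the peak constraint [11]. With sums over the active modes, let
$$d_i=1-p_i^2,\quad A=\sum d_i,\quad \alpha=\frac1A\sum d_i^2,\quad V=\sum p_i^2=k-A,\quad B=\sum p_i^2d_i=A(1-\alpha).\tag{6}$$
Note that $d_i=z_i(2p_i+z_i)$ and $z_i\le d_i\le2z_i$.

Throughout, $Z$ and $Z_i$ are independent standard normal variables and $\varphi$ is their density. We write $f\lesssim g$ for $f=O(g)$, and $o_P$ refers to convergence in probability.

Let $Q=\prod_iN(0,\max(1,z_i))$ be the water-filling output distribution, and put $g_i=1-1/z_i\ge0$ for $i>k$.

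**Lemma 1.** The loss $\Lambda=C_G-I(\mathbf X;\mathbf Y)$ of any input satisfies
$$\Lambda=D(P_{\mathbf Y}\|Q)+L,\qquad L=\frac12\big(u-E\|\mathbf X\|^2\big)+\frac12\sum_{i>k}g_iEX_i^2.\tag{7}$$

*Proof.* A direct calculation gives $D(P_{\mathbf Y|\mathbf X=\mathbf x}\|Q)=C_G+\frac12(\|\mathbf x\|^2-u)-\frac12\sum_{i>k}g_ix_i^2$. Its expectation equals $I(\mathbf X;\mathbf Y)+D(P_{\mathbf Y}\|Q)$. ∎

Let $\mathbf G$ have independent $N(0,p_i)$ entries and let $U=\|\mathbf G\|^2$, which has mean $u$ and variance $2V$. For $w\ge0$, the *input with weight $w$* has density $w(U)/Ew(U)$ with respect to the law of $\mathbf G$. Its output satisfies
$$\frac{dP_{\mathbf Y}}{dQ}(\mathbf y)=\frac{E[w(U)\mid\mathbf G+\mathbf N=\mathbf y]}{Ew(U)}.\tag{8}$$
Given $\mathbf G+\mathbf N=\mathbf y$, the $G_i$ are independent $N(p_iy_i,z_ip_i)$. The conditional variance of $U$ is therefore
$$s(\mathbf y)^2=\sum_{i\le k}\big(2z_i^2p_i^2+4z_ip_i^3y_i^2\big)=2B+\sum_{i\le k}4z_ip_i^3(y_i^2-1).\tag{9}$$

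In the next two lemmas, $\omega$ is a smooth function with compact support, and the implied constants depend only on $\omega$. Both are proved in Appendix A.

**Lemma 2.** Let $U'=\sum_i(\mu_i+\sqrt{v_i}Z_i)^2$, with $0\le v_i\le v\le2$, have mean $m$ and variance $s^2$. Then, for all $x$,
$$\big|E\omega(x-U')-E\omega(x-m-sZ)\big|\lesssim\frac v{1+s^2}.\tag{10}$$
In particular,
$$|E\omega(x-U')|\lesssim\frac1{1+s},\qquad E\omega(x-U')=\frac{\int\omega}{s}\,\varphi\Big(\frac{x-m}s\Big)+O(s^{-2}).\tag{11}$$

**Lemma 3.** Let $G_i\sim N(0,q_i)$ be independent, with $q_i\le1$ and $q_i+z_i\le2$ for $i\le k$. Let $F=\sum_{i\le k}c_i(G_i+N_i)^2$ with $|c_i|\le1/8$. Then, for all $x$,
$$E\big[\omega(x-\|\mathbf G\|^2)e^F\big]\lesssim\Big(1+\sum q_i^2\Big)^{-1/2}Ee^F.\tag{12}$$

## III. Main Results

Define
$$J=\#\{1\le j\le n-k:\ z_{k+j}\le1+j^{-1/2}\},\qquad \sigma^2=1+b^2+\sum_{i\le k}z_i+J.\tag{13}$$
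The number $J$ counts the inactive modes that are close to the water level.

**Theorem 1.** There is an absolute constant $c_0$ such that, for all $n_t$, $n_r$, all $\mathbf H\ne\mathbf 0$ and all $0<u_a\le u_p$,
$$\left|\,C(u_p,u_a)-\left[C_G-\frac12\ln\Big(1+\frac k{\sigma^2}\Big)\right]\right|\le c_0.\tag{14}$$
Moreover,
$$C_G-\tfrac12\ln k-1\le C(u_p,u_a)\le C_G.\tag{15}$$

*Proof.* See Appendix B. ∎

The formula has a simple interpretation. Under $Q$, the energy of the active outputs fluctuates by about $\sqrt k$. A peak-limited input can reproduce fluctuations of size about $\sigma$, and it loses the logarithm of the ratio. The four terms of $\sigma^2$ come from staying slightly below the peak, from the margin between peak and average power, from the noise, and from storing surplus energy in weak modes.

**Theorem 2.** Consider a sequence of channels and powers with $u_a=u_p$.

(i) Suppose that $A\to\infty$ and that the modes do not accumulate at the water level, in the sense that
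$$\lim_{\epsilon\to0}\ \limsup\ \frac1A\,\#\{i:|z_i-1|\le\epsilon\}=0.\tag{16}$$
Then
$$C(u_p,u_p)=C_G-\Delta+o(1),\qquad \Delta=\frac12\Big(\ln\frac kA-1+\alpha\Big).\tag{17}$$
In addition, every capacity-achieving input satisfies $u_p-E\|\mathbf X'\|^2=o(\nu)$.

(ii) Suppose that $n\to\infty$, $z_n\to0$ and $A\to A_\infty\in[0,\infty)$. Then
$$C(u_p,u_p)=C_G-\tfrac12\ln(4\pi n)+\Phi(A_\infty)+o(1),\tag{18}$$
where, with $S$ independent of $Z$,
$$\Phi(a)=\sup_{S\ge0,\ ES<\infty}\Big\{h\big(S+\sqrt{2a}\,Z\big)-\tfrac12ES\Big\}.\tag{19}$$

*Proof.* Achievability is proved in Appendix C and the converse in Appendix D. ∎

**Remark 1.** The following input achieves (17). Let $t$ be a standard normal variable conditioned on $|t|\le M$. Given $t$, let the active coordinates be independent with
$$G_i\sim N(0,p_i+\tau e_i),\qquad \tau=t\sqrt{2/A},\qquad e_i=d_i\,\mathbf 1\{p_i\ge A^{-1/4}\},\tag{20}$$
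and set the other coordinates to zero. Weight the joint law of $(t,\mathbf G)$ by $\omega(u-\|\mathbf G\|^2)$, where $\omega$ is a smooth probability density supported in $[0,\eta]$. Finally, let $M\to\infty$ and $\eta\to0$ slowly. Thus the water-filling allocation is perturbed at random in a single direction, and the input is then confined to a thin shell at the peak power.

**Remark 2.** Suppose that the empirical distribution of $\lambda_1^2,\dots,\lambda_n^2$ converges weakly to a probability law $\Xi\ne\delta_0$ on $[0,\infty)$, and that $u_p/n\to\bar u\in(0,\infty)$. Let $\bar\nu$ solve $\int(\bar\nu-1/x)_+\,d\Xi(x)=\bar u$. If $\Xi$ has no atom at $1/\bar\nu$, then
$$C_G-C(u_p,u_p)\to\frac12\Big(\ln\frac{a_0}{a_1}-1+\frac{a_2}{a_1}\Big),\qquad a_j=\int_{x>1/\bar\nu}\Big[1-\Big(1-\frac1{\bar\nu x}\Big)^2\Big]^jd\Xi(x).\tag{21}$$

*Proof.* The function $x\mapsto(\nu-1/x)_+$ is bounded and continuous, so $\nu\to\bar\nu$. Since there is no atom at $1/\bar\nu$, condition (16) holds, and $k/n$, $A/n$ and $\alpha A/n$ converge to $a_0$, $a_1$ and $a_2$, with $a_1>0$. ∎

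**Remark 3.** For $a>0$, we have $\Phi(a)=\frac12\ln(4\pi ea)+\sup_{m\ge0}\{C_o(m)-m/2\}$. Here $C_o(m)$ is the capacity of the optical intensity channel [15] with mean input at most $m$ and noise variance $2a$. Also $\Phi(0)=\ln2$, attained by an exponential $S$, and the loss in (18) is then $\frac12\ln(\pi n)+o(1)$. Hence the constant $1$ in (15) cannot be reduced by more than $0.43$.

**Remark 4.** If $u_a=u_p\le\sum_i\lambda_i^{-2}$, every capacity-achieving input has exactly constant amplitude $\sqrt{u_p}$.

*Proof.* This is a weighted form of the subharmonicity argument in [10]. The support of an optimal input consists of maximizers over the ball of $\iota(\mathbf x)=D(P_{\mathbf Y|\mathbf X=\mathbf x}\|P_{\mathbf Y})$. Differentiation gives $z_i^2\partial_i^2\iota=z_i-E[\operatorname{Var}(X_i|\mathbf Y)\mid\mathbf X=\mathbf x]$. Hence
$$\sum_iz_i^2\partial_i^2\iota\ge\sum_iz_i-u+E\big[\|E[\mathbf X|\mathbf Y]\|^2\,\big|\,\mathbf X=\mathbf x\big]>0,$$
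because $E[\mathbf X|\mathbf Y]$ vanishes identically only when $\mathbf X=\mathbf 0$. So $\iota$ has no interior maximum. ∎

## IV. Examples

1) *Identity matrix.* Let $u_a=u_p=n\gamma$. Every $d_i$ equals $d=1-\gamma^2/(1+\gamma)^2$, and the loss converges to $\frac12(d-1-\ln d)$. This is $0.019$ nats at $\gamma=1$ and $0.462$ nats at $\gamma=10$. These are losses for the whole array.

2) *Bounded condition number.* Let the singular values lie in a fixed compact subset of $(0,\infty)$, and let $u_a=u_p$. If $n\ll u_p\ll n^2$, part (i) of Theorem 2 gives the loss $\frac12\ln\frac n{eA}+o(1)$. If $u_p\gtrsim n^2$, part (ii) applies along every subsequence on which $A$ converges.

3) *Modes unused by water-filling.* Let $u_a=u_p$, let $k$ modes have $z_i\le1/k$, and let $j$ further modes have $z_i=1$. Then $C_G$ does not depend on $j$, but by (14) the loss is $\frac12\ln(1+\frac k{1+j})+O(1)$. Going from $j=0$ to $j=k$ raises the capacity by $\frac12\ln k+O(1)$.

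4) *Peak-to-average ratio.* If all modes have $z_i\le1/n$, the loss is $\frac12\ln(1+\frac n{1+b^2})+O(1)$. It stays bounded as $n\to\infty$ if and only if $u_p/u_a-1\gtrsim n^{-1/2}$.

## V. Conclusion

The capacity of the MIMO Gaussian channel with a bounded input norm has been determined for every channel matrix to within an absolute constant. For large arrays under the peak constraint alone, it has been determined to within a vanishing error under the conditions of Theorem 2. In both cases, only the water-filling solution and a few sums over the singular values are needed, together with a scalar function in part (ii). We have not evaluated the constant $c_0$. The exact capacity of a fixed finite array, and the exact support of its optimal input for a general matrix, are not determined here.

## Appendix A: Proofs of Lemmas 2 and 3

*Lemma 2.* The characteristic function $\psi$ of $U'$ satisfies
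$$\ln\psi(\theta)=\sum_j\Big[-\tfrac12\ln(1-2i\theta v_j)+\frac{i\theta\mu_j^2}{1-2i\theta v_j}\Big].$$
The third derivative has modulus at most $\sum_j(8v_j^3+24\mu_j^2v_j^2)\le6vs^2$. Therefore
$$\big|\ln\psi(\theta)-im\theta+s^2\theta^2/2\big|\le vs^2|\theta|^3.\tag{22}$$
The same right-hand side applies if the terms of $U'$ are multiplied by real coefficients of modulus at most one, provided that the mean and variance of the new sum are used on the left.

The inequality $\ln(1+x)\ge x/(1+x)$ gives $|\psi(\theta)|\le\exp(-s^2\theta^2/(2+32\theta^2))$. The Gaussian characteristic function obeys the same bound. Hence
$$\big|\psi(\theta)-e^{im\theta-s^2\theta^2/2}\big|\le vs^2|\theta|^3\exp\Big(-\frac{s^2\theta^2}{2+32\theta^2}\Big).$$
Integrate this against the modulus of the Fourier transform of $\omega$, which decays faster than any power. The range $|\theta|\le1$ contributes $O(v\min(s^2,s^{-2}))$, and the rest contributes $O(vs^2e^{-s^2/34})$. This proves (10). Then (11) follows because the $N(m,s^2)$ density is bounded by $1/s$ and has Lipschitz constant at most $s^{-2}$. ∎

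*Lemma 3.* Tilting by $e^F/Ee^F$ multiplies the variance of each $G_i+N_i$ by a factor in $[2/3,2]$. It does not change the law of $\mathbf G$ given $\mathbf G+\mathbf N$. Under the tilted law, the $G_i$ are therefore independent centered Gaussians with variances in $[2q_i/3,2q_i]$. Apply the first bound in (11). ∎

## Appendix B: Proof of Theorem 1

All implied constants in this appendix are absolute.

### A. Converse

Fix $K$ with $\max(k,2)\le K\le n$. For $i\le K$, let $\tilde X_i$ and $\tilde Y_i$ be $X_i$ and $Y_i$ divided by $\sqrt{\max(1,z_i)}$. The noise variance becomes $\tilde z_i=\min(1,z_i)$, and $\tilde{\mathbf Y}$ is standard normal under $Q$. Put
$$T=\|\tilde{\mathbf Y}\|^2,\qquad S=u+b-\|\tilde{\mathbf X}\|^2\ge0.$$
Since $\sum_{i\le K}\tilde z_i=K-u$,
$$E[T|\mathbf X]=K+b-S,\qquad \operatorname{Var}(T|\mathbf X)=\sum_{i\le K}\big(4\tilde z_i\tilde X_i^2+2\tilde z_i^2\big).\tag{23}$$
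Moreover, with $g_{n+1}=1$,
$$ES-b=u-E\|\mathbf X\|^2+\sum_{k<i\le K}g_iEX_i^2+\sum_{i>K}EX_i^2\le\frac{2L}{g_{K+1}}.\tag{24}$$

**Lemma 4.** Let $\sigma\ge1$ be any number with $b\le\sigma$, $\sum_{i\le K}\tilde z_i\le\sigma^2$ and $1/g_{K+1}\le2\sigma$. Put $R=\sigma^{-2}\sum_{i\le K}\tilde z_iE\tilde Y_i^2$. Then every feasible input satisfies
$$E|T-K|\le\sigma(2+4L+2\sqrt R),\qquad \Lambda\ge\frac12\ln\frac K{\sigma^2}+\frac L2+\frac R8-O(1).\tag{25}$$

*Proof.* By (23), $E\operatorname{Var}(T|\mathbf X)\le4\sigma^2R$. Together with (24), this gives the first bound. The maximum entropy property of the Laplace distribution then yields
$$h(T)\le\ln\sigma+\ln\big(2e(2+4L+2\sqrt R)\big).\tag{26}$$

Let $\theta_i=\tilde z_i/(2\sigma^2)\le1/2$, and let $Q'=\prod_{i\le K}N(0,1/(1-\theta_i))$. Under $Q'$, $T$ is a $\chi_K^2$ variable multiplied by an independent factor that is at least one. Its density is therefore at most $\bar f_K$, the maximum of the $\chi^2_K$ density, and $\bar f_K\lesssim K^{-1/2}$. Using $\ln(1-\theta_i)\ge-2\theta_i$ and data processing,
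$$D(P_{\mathbf Y}\|Q)\ge D(P_{\tilde{\mathbf Y}}\|Q')+\frac12\sum_{i\le K}\big[\theta_iE\tilde Y_i^2+\ln(1-\theta_i)\big]\ge-h(T)-\ln\bar f_K+\frac R4-\frac12.$$
Insert (26) and use Lemma 1. Finally, $\ln(2+4L+2\sqrt R)\le L/2+R/8+O(1)$. ∎

Take $K=k+J$ and $\sigma$ as in (13). The indices counted by $J$ form an initial interval. So if $K<n$, then $z_{K+1}>1+(J+1)^{-1/2}$, and $1/g_{K+1}\le1+\sqrt{J+1}\le2\sigma$. Lemma 4 and $\Lambda\ge0$ give
$$\Lambda\ge\tfrac12\ln(1+k/\sigma^2)-O(1).$$
If $K=1$, this already follows from $\Lambda\ge0$.

### B. Proof of (15)

The characteristic function of $U-u$ has modulus at most $(1+4V\theta^2)^{-1/4}$. Therefore
$$E(U-u)_+=\tfrac12E|U-u|\ge\frac1\pi\int_0^\infty\frac{1-(1+4V\theta^2)^{-1/4}}{\theta^2}\,d\theta=\frac{\Gamma(3/4)}{2\sqrt\pi\,\Gamma(5/4)}\sqrt V\ge0.38\sqrt V.\tag{27}$$
Write $U=\sum p_iZ_i^2$. The standard size-bias identity for $\chi^2$ variables is $E[Z_i^2f(U)]=Ef(U+2p_i\mathcal E)$, where $\mathcal E$ is an independent standard exponential variable. With $f=\mathbf 1_{(u,\infty)}$ and $w(U)=e^{(U-u)/2}\mathbf 1\{U\le u\}$, it gives
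$$E(U-u)_+=\sum_{i\le k}p_iE\big[e^{(U-u)/(2p_i)}\mathbf 1\{U\le u\}\big]\le u\,Ew(U).$$
Since $u\le\sqrt{kV}$, we obtain $Ew(U)\ge0.38/\sqrt k$. For the input with weight $w$, Lemma 1 and data processing give
$$\Lambda\le D(P_{\mathbf X}\|P_{\mathbf G})+L=-\ln Ew(U)\le\tfrac12\ln k+1.$$

### C. Achievability in (14)

Fix a smooth probability density $\omega$ supported in $[0,1]$. By (11), there is an absolute constant $V_0\ge1$ such that
$$E\omega(x-U)\gtrsim V^{-1/2}\qquad\text{if }V\ge V_0\text{ and }|x-u|\le\sqrt V.\tag{28}$$
Two auxiliary inputs will be used.

*The bounded-variance input, for $V<V_0$.* By (27) and the Cauchy–Schwarz inequality, $\Pr\{U\le u\}\ge0.38^2/2>0.07$. By Chebyshev's inequality, $\Pr\{U<u-10\sqrt{V_0}\}\le0.02$. Conditioning $\mathbf G$ on $u-10\sqrt{V_0}\le U\le u$ therefore gives $\Lambda=O(1)$.

*The window input, for $V\ge V_0$.* Let $\mathcal I\subset[u-\sqrt V,u+\sqrt V]$ be an interval of length $\ell$. Draw $x$ uniformly from $\mathcal I$ and use the input with weight $\omega(x-U)$. Its energy lies in $[x-1,x]$. By (28), the density of this mixture with respect to $P_{\mathbf G}$ is $O(\sqrt V/\ell)$. Hence
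$$D(P_{\mathbf Y}\|Q)\le\ln(\sqrt V/\ell)+O(1).\tag{29}$$

Let $\mathcal W=\{i\le k+J:z_i\ge1/2\}$ and $r=|\mathcal W|$. Since $p_i^2d_i\ge z_i/4$ when $z_i<1/2$, we have $\sigma^2\le1+4B+b^2+r$. So the largest of $1+B$, $b^2$ and $r$ is at least $\sigma^2/12$. It suffices to establish the following three bounds. If $V<V_0$, all three hold for the bounded-variance input, so assume $V\ge V_0$.

**1) Some input with $\|\mathbf X\|^2\le u$ has $\Lambda\le\frac12\ln\frac{1+V}{1+B}+O(1)$.**

Use the weight $\omega(u-U)$, so that $L\le1/2$. By (8), (11) and (28),
$$\frac{dP_{\mathbf Y}}{dQ}(\mathbf y)\lesssim\frac{\sqrt V}{1+s(\mathbf y)}.$$
We have $z_ip_i^3\le1/8$. Lemma 3 and (28) therefore give
$$Ee^{-s(\mathbf Y)^2/4}\lesssim E_Qe^{-s(\mathbf Y)^2/4}=\prod_{i\le k}e^{-z_i^2p_i^2/2}(1+2z_ip_i^3)^{-1/2}\le e^{-\sum z_ip_i^2/2}\le e^{-B/4}.$$
Thus $\Pr\{s(\mathbf Y)^2\le B/2\}\lesssim e^{-B/8}$. It follows that $E\ln(1+s(\mathbf Y))\ge\frac12\ln(1+B)-O(1)$, which proves the bound.

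**2) If $b\ge1$, some feasible input has $\Lambda\le\frac12\ln(1+k/b^2)+O(1)$.**

Use the window input with $\mathcal I$ centered at $u$ and $\ell=2\min(b,\sqrt V)$. Its energy is at most $u+b$, and its mean energy lies in $[u-1,u]$. Apply (29) and Lemma 1.

**3) If $r\ge1$, some input with $\|\mathbf X\|^2\le u$ has $\Lambda\le\frac12\ln(1+k/r)+O(1)$.**

Let $\mathcal S=\{i:z_i<1/2\}$. Subscripts $\mathcal S$ and $\mathcal W$ indicate that the sums in (5) and (6) are restricted to these sets.

On $\mathcal S$, use the bounded-variance input if $V_{\mathcal S}<V_0$. Otherwise, use the window input with $\mathcal I=[u_{\mathcal S}-\ell,u_{\mathcal S}]$ and $\ell=\min(\sqrt r,\sqrt{V_{\mathcal S}})$. The unused energy $\delta=u_{\mathcal S}-\|\mathbf X_{\mathcal S}\|^2$ satisfies $0\le\delta\lesssim\sqrt r$, and
$$I(\mathbf X_{\mathcal S};\mathbf Y_{\mathcal S})\ge C_{G,\mathcal S}-\tfrac12E\delta-\tfrac12\ln(1+k/r)-O(1).\tag{30}$$
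If $\mathcal S$ is empty, take $\delta=0$.

Given $\mathbf X_{\mathcal S}$, give the budget $u_{\mathcal W}+\delta$ to the block $\mathcal W$. On this block $1/2\le z_i\le2$. Its new water level $\nu'$ satisfies $r(\nu'-2)\le u_{\mathcal W}+\delta\lesssim r$, so $\nu'\lesssim1$. Its normalized noise variances $z_i/\nu'$ are thus bounded below, which means that $B\gtrsim V$ for this block.

By bound 1), an input of energy at most $u_{\mathcal W}+\delta$ comes within $O(1)$ of the water-filling capacity of the block. That capacity is at least the Gaussian rate of the allocation $p_i+\delta/r$, namely
$$C_{G,\mathcal W}+\frac12\sum_{i\in\mathcal W}\ln\Big(1+\frac\delta{r\max(1,z_i)}\Big)\ge C_{G,\mathcal W}+\frac\delta2-\frac\delta{2r}\sum_{k<i\le k+J}g_i-\frac{\delta^2}{4r}.$$
The last sum is at most $\sqrt J\le\sqrt r$. Hence
$$I(\mathbf X_{\mathcal W};\mathbf Y_{\mathcal W}|\mathbf X_{\mathcal S})\ge C_{G,\mathcal W}+\tfrac12E\delta-O(1).\tag{31}$$
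By the chain rule, $I(\mathbf X;\mathbf Y)$ is at least the sum of (30) and (31). The terms $E\delta$ cancel, and the theorem follows. ∎

## Appendix C: Achievability in Theorem 2

Only active modes are used, and all sums are over $i\le k$. Implied constants may depend on the sequence of channels, on $M$ and on $\omega$. Let $T=\sum Y_i^2$.

### A. Part (i)

Use the input of Remark 1 with $M$ and $\eta$ fixed, so that $L\le\eta/2$. Condition (16) has two consequences:

- The number of active modes with $p_i<A^{-1/4}$ is $o(A)$.
- For some fixed $\epsilon>0$, eventually at most $A/2$ active modes have $p_i\le\epsilon$. Hence $V\gtrsim k$ and $1-\alpha=B/A\gtrsim1$.

Also, $p_i+\tau e_i=p_i(1+o(1))$ uniformly in $i$ and $t$, and $p_i+\tau e_i\le1$ for large $A$.

*Step 1: the normalizing constant.* Given $t$, $\|\mathbf G\|^2$ has mean $u+t\sqrt{2A}(1+o(1))$ and variance $2V(1+o(1))$. By (11),
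$$\mathcal Z:=E\omega(u-\|\mathbf G\|^2)=\frac{E\,e^{-t^2A/(2V)}+o(1)}{\sqrt{4\pi V}}\ge\frac{1-o(1)}{\sqrt{4\pi k}}.\tag{32}$$
Here we used $V+A=k$ and the fact that truncating $t$ increases the expectation.

*Step 2: moments under the actual input.* Apply Lemma 3 for each $t$ and use (32). For every deterministic vector $\mathbf c\ne\mathbf 0$,
$$E\exp\Big(\pm\frac1{8\|\mathbf c\|}\sum c_i(Y_i^2-1)\Big)\lesssim1.\tag{33}$$
Indeed, under the unweighted Gaussian law given $t$, the logarithm of this expectation is at most $|\tau|\,\|\mathbf e\|+O(1)=O(1)$.

Put
$$\xi=\frac{T-k}{\sqrt{2A}},\qquad \zeta=\frac1{\sqrt{2A}}\sum d_i(Y_i^2-1).$$
By (33), $\zeta$ is bounded in $L^4$. Also by (33), $\sum c_iEX_i^2=\sum c_ip_i+O(\sqrt A)$ whenever $|c_i|\lesssim z_i$.

Since the input lies in the shell, $|E[\xi|\mathbf X]|\le\eta/\sqrt{2A}$. Using $\operatorname{Var}(Y_i^2|\mathbf X)=4z_iX_i^2+2z_i^2$ and $4z_ip_i+2z_i^2=2d_i$, we find
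$$E\xi^2=1+o(1),\qquad E\xi\zeta=\alpha+o(1).\tag{34}$$

Given $\mathbf X$, $\xi$ is a polynomial of degree two in Gaussian variables. Its fourth central moment is therefore at most a constant times its squared variance. That variance is at most $\frac2AE[\sum z_iY_i^2|\mathbf X]$, which is bounded in $L^2$ by (33). So $\xi$ is also bounded in $L^4$.

*Step 3: the output density.* Let $Q_t=\prod N(0,1+\tau e_i)$, and let
$$F_t(\mathbf y)=E[\omega(u-\|\mathbf G\|^2)\mid t,\ \mathbf G+\mathbf N=\mathbf y].$$
As in (8), with $E_t$ denoting the average over the truncated normal law,
$$\rho(\mathbf y):=\frac{dP_{\mathbf Y}}{dQ}(\mathbf y)=\frac1{\mathcal Z}\,E_t\Big[\frac{dQ_t}{dQ}(\mathbf y)F_t(\mathbf y)\Big].\tag{35}$$
The expansions below are evaluated at the actual output $\mathbf Y$. They hold uniformly in $|t|\le M$, and their error terms are controlled by (33). First,
$$\ln\frac{dQ_t}{dQ}=\frac12\sum\Big[\frac{\tau e_iY_i^2}{1+\tau e_i}-\ln(1+\tau e_i)\Big]=t\zeta-\frac{\alpha t^2}2+o_P(1).\tag{36}$$

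Next, given $t$ and $\mathbf G+\mathbf N=\mathbf y$, the $G_i$ are independent $N(\hat p_iy_i,z_i\hat p_i)$, where
$$\hat p_i=1-\frac{z_i}{1+\tau e_i}=p_i+\tau e_iz_i+O(\tau^2z_i)=p_i(1+o(1)).$$
The conditional mean of $\|\mathbf G\|^2-u$ is
$$\sum p_i^2(Y_i^2-1)+\tau\sum e_iz_i(2p_iY_i^2+z_i)+O_P(1)=\sqrt{2A}\,\big(\xi-\zeta+\alpha t+o_P(1)\big).$$
By (9), the conditional variance is $(1+o(1))s(\mathbf Y)^2=2A(1-\alpha+o_P(1))$. Then (11) gives
$$\sqrt{2A}\,F_t(\mathbf Y)=\frac1{\sqrt{1-\alpha}}\,\varphi\Big(\frac{\xi-\zeta+\alpha t}{\sqrt{1-\alpha}}\Big)+o_P(1).\tag{37}$$

Let $\kappa_M=1/\Pr\{|Z|\le M\}$. Insert (32), (36) and (37) into (35), and extend the integral over $t$ to the whole line:
$$\sqrt{\frac Ak}\,\rho\le\kappa_M\int\frac{\varphi(t)}{\sqrt{1-\alpha}}\exp\Big(t\zeta-\frac{\alpha t^2}2-\frac{(\xi-\zeta+\alpha t)^2}{2(1-\alpha)}\Big)dt+o_P(1).$$
The total exponent, including that of $\varphi(t)$, is
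$$-\frac{t^2-2t(\zeta-\alpha\xi)+(\xi-\zeta)^2}{2(1-\alpha)}.$$
Completing the square gives
$$\sqrt{A/k}\,\rho\le\kappa_Me^f+o_P(1),\qquad f=\xi\zeta-\tfrac12(1+\alpha)\xi^2.\tag{38}$$

*Step 4: taking expectations.* By (32), (35) and the first bound in (11),
$$\ln\big(\sqrt{A/k}\,\rho\big)\le O(1)+\max_{|t|\le M}\ln\frac{dQ_t}{dQ}+\ln\frac{\sqrt A}{1+s(\mathbf Y)}.$$
The maximum is at most
$$\frac M{\sqrt{2A}}\Big|\sum e_i(Y_i^2-1)\Big|+O\Big(1+\frac1A\sum z_iY_i^2\Big),$$
which is bounded in $L^2$ by (33). The last term is bounded above by a constant unless $s(\mathbf Y)^2\le B$. By (9) and (33), this event has probability $O(e^{-c\sqrt A})$ for some $c>0$, and on it the term is at most $\ln\sqrt A$.

Thus the positive part of $\ln(\sqrt{A/k}\,\rho)$ is bounded in $L^2$. By Step 2, $f$ is also bounded in $L^2$. Consequently
$$\big(\ln(\sqrt{A/k}\,\rho)-f-\ln\kappa_M\big)_+$$
is uniformly integrable, and by (38) it tends to zero in probability. From (34), $Ef=-\frac12(1-\alpha)+o(1)$. Therefore
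$$\Lambda=E\ln\rho+L\le\Delta+\ln\kappa_M+\eta/2+o(1).$$
Letting $M\to\infty$ and $\eta\to0$ completes the proof. ∎

### B. Part (ii)

Eventually $k=n$. Let $\omega$ be any smooth probability density with compact support in $[0,\infty)$, and use the input with weight $\omega(u-U)$.

By (11), $E\omega(u-U)=(1+o(1))(4\pi n)^{-1/2}$. Applying (11) to $\omega$ multiplied by a smooth test function shows that $S=u-\|\mathbf X\|^2$ converges in law to a variable $S_\omega$ with density $\omega$. The bound (33) holds as before, with $\tau=0$.

Since $\sum z_i^2\to0$, (33) gives $\sum c_i(Y_i^2-1)\to0$ in $L^2$ whenever $|c_i|\lesssim z_i$. Moreover, $\sum z_i(Y_i^2-X_i^2-z_i)\to0$ in $L^2$, because its second moment is at most $4z_n^2\sum z_iEY_i^2$. It follows from (23) that $\operatorname{Var}(T|\mathbf X)\to2A_\infty$ in probability. By (22), with $v=z_n\to0$,
$$n-T\ \to\ S_\omega+\sqrt{2A_\infty}\,Z\quad\text{in law}.$$
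Let $f_\omega$ be the density of this limit.

The conditional mean of $U-u$ given $\mathbf G+\mathbf N=\mathbf y$, evaluated at $\mathbf Y$, is $\sum p_i^2(Y_i^2-1)=T-n+o_P(1)$. The conditional variance is $2A_\infty+o_P(1)$. By (10), the numerator in (8) equals $f_\omega(n-T)+o_P(1)$, and it never exceeds $\sup\omega$. The reverse Fatou lemma gives
$$\Lambda\le\tfrac12\ln(4\pi n)-h\big(S_\omega+\sqrt{2A_\infty}Z\big)+\tfrac12ES_\omega+o(1).$$

It remains to check that such variables $S_\omega$ approach the supremum in (19). Let $S\ge0$ have finite mean, let $\tilde S=S+\sqrt{2A_\infty}Z$, and let $q=\Pr\{S>x\}$. Then
$$h(\tilde S)\le(1-q)\,h(\tilde S\mid S\le x)+q\ln\frac{2eE|\tilde S|}q+h_2(q),$$
where $h_2$ is the binary entropy. The last two terms vanish as $x\to\infty$, and conditioning on $S\le x$ does not increase the mean. So bounded $S$ suffice. Adding a small independent nonnegative variable with a smooth compactly supported density does not decrease the entropy, and it changes the mean by an arbitrarily small amount. ∎

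## Appendix D: Converse in Theorem 2

Take capacity-achieving inputs and use the notation of Appendix B-A, with $b=0$. It is enough to show that every subsequence has a further subsequence on which the claimed bound holds, so we pass to subsequences freely.

In part (i), let $K=\#\{i:z_i\le1+A^{-1/4}\}$ and $\sigma^2=2A$. By (16), $K-k=o(A)$. Set $d_i=1$ for $k<i\le K$ and include these modes in $A$ and $\alpha$. Replacing $k$ by $K$ then changes $\Delta$ by only $o(1)$. In part (ii), let $K=n$ and $\sigma^2=1+A$.

### A. Estimates common to both parts

Theorem 1 gives $\Lambda\le\frac12\ln(K/\sigma^2)+O(1)$. By Lemma 4 and (26), it follows that
$$L=O(1),\qquad R=O(1),\qquad E|T-K|\lesssim\sigma,\qquad h(T)\le\ln\sigma+O(1).\tag{39}$$

Write $\tilde{\mathbf Y}=\sqrt T\,\boldsymbol\Theta$, and let $\Pi$ be the uniform law on the unit sphere of $\mathbb R^K$. Then
$$\Lambda\ge L+D(P_T\|\chi_K^2)+\mathcal D,\qquad \mathcal D=D(P_{T,\boldsymbol\Theta}\|P_T\times\Pi).\tag{40}$$
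Since $D(P_T\|\chi^2_K)\ge-h(T)-\ln\bar f_K$, (39) shows that $\mathcal D=O(1)$. For every event $\mathcal A$ concerning $\boldsymbol\Theta$, data processing gives
$$P_{\boldsymbol\Theta}(\mathcal A)\le\frac{\mathcal D+\ln2}{\ln(1/\Pi(\mathcal A))}.$$
So convergence in probability and tightness carry over from $\Pi$ to the actual law of $\boldsymbol\Theta$.

We claim that, for deterministic coefficients with $|c_i|\lesssim\tilde z_i$,
$$\sum_{i\le K}c_i\tilde X_i^2=\sum_{i\le K}c_ip_i+o_P(\sigma^2).\tag{41}$$
In both parts, $\max c_i^2=o(\sigma^2)$ and $\sum c_i^2=o(\sigma^4)$. Under $\Pi$, the variable $\sum c_iK\Theta_i^2$ has mean $\sum c_i=O(\sigma^2)$ and variance at most $2\sum c_i^2$. Also, $T/K\to1$ in probability by (39). Hence $\sum c_i\tilde Y_i^2=\sum c_i+o_P(\sigma^2)$. Finally, $\sum c_i(\tilde Y_i^2-\tilde X_i^2-\tilde z_i)$ has second moment at most $4\sigma^2R\max c_i^2=o(\sigma^4)$. This proves (41).

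### B. Part (i)

Assume that $\alpha$ and $\beta=A/K$ converge, and use the same letters for their limits. Put $\gamma=\alpha-\beta$, which is nonnegative by the Cauchy–Schwarz inequality. Define
$$c_i=d_i-\frac AK,\qquad \xi=\frac{T-K}{\sqrt{2A}},\qquad \zeta=\frac1{\sqrt{2A}}\sum_{i\le K}c_i\tilde Y_i^2.$$
By (24), $ES\le2L(1+A^{1/4})=o(\sqrt A)$. Hence $E[\xi|\mathbf X]\to0$ in $L^1$.

By (41), the conditional covariance of $\sum a_i\tilde Y_i^2$ and $\sum a_i'\tilde Y_i^2$ given $\mathbf X$ is $2\sum a_ia_i'd_i+o_P(A)$ for any bounded coefficients. Along a subsequence, the conditional covariance matrix of $(\xi,\zeta)$ therefore has a deterministic limit. The error in (22) is $O_P(A^{-1/2})$ on this scale. So the conditional law of $(\xi,\zeta)-E[(\xi,\zeta)|\mathbf X]$ converges in probability to that of a centered Gaussian pair $(\xi_\infty,\zeta_\infty)$ with
$$E\xi_\infty^2=1,\qquad E\xi_\infty\zeta_\infty=\gamma.$$

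*The radial term.* The variables $\xi$ converge in law to $\xi_\infty$. They are uniformly integrable, since $\xi-E[\xi|\mathbf X]$ is bounded in $L^2$. Write
$$h(\xi)=E|\xi|+\ln2-D\big(P_\xi\,\big\|\,\tfrac12e^{-|x|}\big).$$
Lower semicontinuity of relative entropy gives $\limsup h(\xi)\le\frac12\ln(2\pi e)$.

Let $f_K$ be the $\chi_K^2$ density. By Stirling's formula, $\bar f_K=(1+o(1))(4\pi K)^{-1/2}$. The nonnegative functions $-\ln\big(f_K(K+x\sqrt{2A})/\bar f_K\big)$ converge to $\beta x^2/2$ locally uniformly. Since $h(T)=h(\xi)+\frac12\ln(2A)$, Fatou's lemma yields
$$D(P_T\|\chi_K^2)=-h(T)-E\ln f_K(T)\ge\frac12\ln\frac KA-\frac12+\frac\beta2-o(1).\tag{42}$$

*The angular term.* We show that $\liminf\mathcal D\ge\gamma/2$. This is trivial if $\gamma=0$, so let $\gamma>0$.

The variable $\zeta'=(K/T)\zeta$ depends only on $\boldsymbol\Theta$. We have $\sum c_i=0$, $|c_i|\le1$ and $\sum c_i^2/A\to\gamma$. Representing $\Pi$ as the law of a normalized Gaussian vector, the central limit theorem shows that $\zeta'$ converges to $N(0,\gamma)$ under $\Pi$.

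Consequently $\zeta'$ is tight under the actual law, and so are $\zeta$ and $E[\zeta|\mathbf X]$. Along a further subsequence,
$$(\xi,\zeta')\ \to\ (\xi_\infty,\ \zeta_0+\zeta_\infty)\quad\text{in law},$$
where $\zeta_0$ is the limit of $E[\zeta|\mathbf X]$ and is independent of $(\xi_\infty,\zeta_\infty)$. Data processing and joint lower semicontinuity of relative entropy give
$$\liminf\mathcal D\ge E\,D\big(P_{\zeta_0+\zeta_\infty|\xi_\infty}\,\big\|\,N(0,\gamma)\big).$$
The left side is finite, so $\zeta_0$ is integrable. A law with mean $m$ has relative entropy at least $m^2/(2\gamma)$ from $N(0,\gamma)$. Therefore
$$\liminf\mathcal D\ge\frac{E(E\zeta_0+\gamma\xi_\infty)^2}{2\gamma}\ge\frac\gamma2.\tag{43}$$

Since $\beta+\gamma=\alpha$, (40), (42) and (43) give
$$\Lambda\ge\Delta+L-o(1).$$
Together with Appendix C, this proves (17) and shows that $L\to0$. The latter implies the statement about the mean energy of optimal inputs. ∎

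### C. Part (ii)

Here $L=ES/2$, so $S$ is tight by (39). Assume that $S\to S_\infty$ in law. By Fatou's lemma, $ES_\infty<\infty$.

By (23) and (41), $\operatorname{Var}(T|\mathbf X)\to2A_\infty$ in probability. By (22), with $v=z_n\to0$,
$$(S,\ n-T)\ \to\ \big(S_\infty,\ S_\infty+\sqrt{2A_\infty}Z\big)\quad\text{in law},$$
with $Z$ independent of $S_\infty$. Now
$$h(T)-\tfrac12ES=\ln8-D\big(P_{n-T}\,\big\|\,\tfrac18e^{-|x|/4}\big)-E\big[\tfrac12S-\tfrac14|n-T|\big].$$
The last integrand is at least $-\frac14|T-E[T|\mathbf X]|$, which is bounded in $L^2$. Fatou's lemma and lower semicontinuity of relative entropy give
$$\limsup\big[h(T)-\tfrac12ES\big]\le h\big(S_\infty+\sqrt{2A_\infty}Z\big)-\tfrac12ES_\infty\le\Phi(A_\infty).$$
By (40),
$$\Lambda\ge\tfrac12ES-h(T)-\ln\bar f_n\ge\tfrac12\ln(4\pi n)-\Phi(A_\infty)-o(1).$$
Together with Appendix C, this proves (18). ∎
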